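\documentclass[12pt, a4paper]{amsart}
\usepackage[hmargin=30mm, vmargin=25mm, includefoot, twoside]{geometry}
\usepackage{amssymb, xspace, enumerate}
\usepackage{hyperref}
\usepackage[alphabetic]{amsrefs}

\newtheorem{prop}{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\inv}{^{-1}}
\newcommand{\cat}{{\upshape CAT($0$)}\xspace}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Rank rigidity without local finiteness]{Rank rigidity for CAT(0) $2$-complexes without local finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a geodesically complete piecewise Euclidean CAT(0) complex of dimension two, not assumed locally finite, and let $G$ act cocompactly on $X$ without a fixed point at infinity. We show that $G$ contains a contracting isometry unless $X$ is a Euclidean building or belongs to one further family, described by its links. That family is not empty. Hence the rank rigidity theorem for cube complexes does not extend to triangle complexes.
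\end{abstract}

\bigskip

Let $X$ be a geodesically complete \cat space with a cocompact group of isometries $G$. A hyperbolic isometry is \textbf{contracting} if the balls disjoint from one of its axes have uniformly bounded projections to that axis; in a proper space this is equivalent to having rank one \cite{BF}. For $X$ proper and $G$ discrete, the \emph{rank rigidity conjecture} asserts that $G$ contains a contracting isometry unless $X$ is a product, a Euclidean building or a symmetric space of higher rank (see \cite{BBu}). Caprace and Zadnik \cite{CZ} found regular elements in products, with the flat closing conjecture in view. That conjecture has since been refuted by Martelli \cite{Mar}, and rank rigidity is the expected source of regular elements in irreducible spaces. It is known in particular for manifolds \cite{Ball}, for two-dimensional complexes \cite{BB}, and for spaces without $3$-flats \cite{St}. The proofs use local compactness in an essential way. For finite-dimensional cube complexes, on the other hand, Caprace and Sageev \cite{CS} need neither local compactness nor discreteness, provided the action is essential and fixes no point at infinity.

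One may hope that the same is true of all complexes with finitely many shapes. We decide this question in dimension two: the answer is negative, and the exceptions form a single family. This falls short of the rank rigidity conjecture itself, since for proper actions on proper spaces we obtain nothing beyond \cite{BB}.

From now on, $X$ is a two-dimensional piecewise Euclidean simplicial complex which is \cat and geodesically complete, and $G$ is a group of simplicial isometries with finitely many orbits of simplices. We give the link $\Sigma_y$ of each $y \in X$ its length metric, so that Alexandrov angles are distances truncated at $\pi$. Two directions in $\Sigma_y$ are \textbf{antipodal} if their distance is at least $\pi$, and form a \textbf{wide pair} if it exceeds $\pi$. Let $E_\tau$ be the tangent plane of a triangle $\tau$. If two distinct triangles $\tau, \tau'$ share an edge, laying them flat on opposite sides of it gives an isometry $E_\tau \to E_{\tau'}$, called \textbf{unfolding}.

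We say that $X$ is of \textbf{odd type} if every edge lies in a triangle and, for some odd $m \geq 3$, one can choose in each $E_\tau$ a regular $m$-gon of unit vectors, called \textbf{points}, in such a way that:
\begin{itemize}
\item the choice is preserved by $G$ and by all unfoldings;
\item any two points in the same link are at distance less than $\pi$;
\item some link contains a wide pair.
\end{itemize}
The opposites of the points are called \textbf{lines}. For $m=3$ the links are then incidence graphs of linear spaces: any two points lie on a unique line, but somewhere two lines fail to meet.

\begin{thm*}
Assume that $G$ fixes no point at infinity. Then exactly one of the following holds.
\begin{enumerate}[(i)]
\item $G$ contains a contracting isometry.
\item $X$ is a Euclidean building.
\item $X$ is of odd type.
\end{enumerate}
Case (iii) occurs, with $m=3$, for a complex of equilateral triangles and a countable group acting transitively on its triangles.
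\end{thm*}

Buildings are understood in the metric sense of \cite{CL}, which includes products of two trees. By \cite{BB}, case (iii) is impossible for proper actions on locally finite complexes. A similar distinction of parity appears in the work of Ricks \cite{Ri} on one-dimensional Tits boundaries. Complexes whose links are linear spaces also occur inside Bruhat--Tits buildings, as the membranes of Keel and Tevelev \cite{KT}; the point of our example is its cocompact group. Since stabilisers may be infinite, the theorem has the following consequence.

\begin{cor}\label{cor:AH}
Assume that $G$ fixes no point at infinity, and that any two sufficiently distant points of $X$ have finite common stabiliser. If $X$ is neither a building nor of odd type, then $G$ is virtually cyclic or acylindrically hyperbolic.
\end{cor}

\medskip
We pass to the barycentric subdivision, so that the stabiliser of a simplex fixes it pointwise. As there are finitely many shapes, $X$ is complete, and each geodesic segment of length $1$ is a concatenation of a bounded number of segments lying in simplices \cite[I.7.19, I.7.28--29]{BH}. Let us call $g \in G$ \textbf{wide} if, at some vertex $x \neq gx$, the directions towards $gx$ and $g\inv x$ form a wide pair. Wide elements are contracting (Lemma~\ref{lem:wide}), and they will exist whenever a link is disconnected.

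Suppose that all links are connected. Then every edge lies in at least two triangles, and any two triangles are joined by a gallery. Fix a triangle $\tau_0$. Unfolding along a gallery from $\tau_0$ to $g\tau_0$ and then applying $g\inv$ gives an orthogonal transformation of $E_{\tau_0}$. These transformations form the \textbf{holonomy group} $W$. Each unit vector $u \in E_\tau$ determines a $W$-orbit $[u]$ in $E_{\tau_0}$, its \textbf{type}, which is preserved by $G$ and by unfoldings. We put $-[u] = [-u]$. If an edge lies in three triangles $\tau, \tau', \tau''$, then unfolding along $\tau, \tau', \tau'', \tau$ is the reflection in that edge; its direction thus lies on a mirror of $W$. The trichotomy will be deduced from the next statement.

\begin{prop}\label{main}
Assume that all links are connected, that $G$ fixes no point at infinity, and that $G$ has no wide element. Let $(v,w)$ be a wide pair at a vertex.

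Then $W$ is finite, and no link contains antipodal directions of types $-[v]$ and $-[w]$.
\end{prop}

The deduction requires two lemmas.

\begin{lem}\label{lem:wide}
Let $g$ be wide at $x$, and set $x_i = g^i x$. Then the segments $[x_i, x_{i+1}]$ form a contracting axis $c$ of $g$. Moreover there is $N$ such that $[y,z]$ passes through $x_i$ whenever $y$ projects to $c$ strictly after $x_{i+N}$ and $z$ projects strictly before $x_{i-N}$.
\end{lem}

\begin{proof}
The path $c$ is a local geodesic, hence an axis. Choose $\sigma>0$ such that its two directions at $x$ are at distance at least $\pi + \sigma$. Let $y$ project strictly after $x_k$, and put $\theta_j^\pm = \angle_{x_j}(y, x_{j \pm 1})$ for $j \leq k$. We have
$$
\theta_k^+ \leq \pi/2, \qquad \theta_j^- \geq \min(\pi, \pi + \sigma - \theta_j^+), \qquad \theta_{j-1}^+ + \theta_j^- \leq \pi.
$$
Therefore $\theta_{j-1}^+ \leq \max(0, \theta_j^+ - \sigma)$, and $\theta^+_{k-N} = 0$ for $N \geq \pi/(2\sigma)$. Arguing symmetrically for $z$, we see that the directions at $x_i$ towards $y$ and $z$ are those of $c$. Thus $x_i \in [y,z]$. Balls being convex, a ball which misses $c$ has a projection of diameter at most $(2N+2)\,d(x,gx)$.
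\end{proof}

\begin{lem}\label{lem:fix}
Assume that every edge lies in a triangle. Let $\zeta_\tau \in E_\tau$ be a $G$-invariant family of unit vectors. Suppose that each link $\Sigma_y$ contains a direction $a_y$ such that $\angle(u, \zeta_\tau) = d(u, a_y)$ for all $u \in \Sigma_y$ tangent to $\tau$.

Then $G$ fixes a point at infinity.
\end{lem}

\begin{proof}
The forms $-\langle \zeta_\tau, \cdot \rangle$ agree on common edges. Since $X$ is simply connected, they are the differentials of a $1$-Lipschitz function $\beta$, which is $G$-invariant up to additive constants. The derivative of $\beta$ in a direction $u \in \Sigma_y$ is $-\cos d(u, a_y)$. The derivatives in two antipodal directions thus have non-negative sum, and $\beta$ is convex.

Following the directions $a_y$, we obtain from each $y$ a path on which $\beta$ decreases at unit speed. It is a geodesic, and extends to a ray because $X$ is complete. This ray consists of the projections of $y$ to the sublevel sets of $\beta$. Projections are $1$-Lipschitz, so all these rays are asymptotic. They are permuted by $G$, which therefore fixes their endpoint.
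\end{proof}

We shall also use the following remark. If every edge lies in a triangle, then the links are graphs without leaves, of girth at least $2\pi$. Every geodesic segment can then be continued in a direction at distance exactly $\pi$ from the one it came from. Hence each direction starts a \textbf{straight ray}, namely a ray whose successive velocities are carried to one another by unfoldings.

\begin{proof}[Proof of the trichotomy]
Assume that $G$ has no wide element; we show that (ii) or (iii) holds.

First, all links are connected. Otherwise some vertex $x$ has two components $\Sigma_1, \Sigma_2$ in its link. Let $C_i$ be the set of points seen from $x$ in a direction of $\Sigma_i$. By cocompactness, $C_i$ contains some $g_i x$ close to a far point of a ray issuing from $x$. As $g_i$ is not wide, also $g_i\inv x \in C_i$. Then $x \in [g_1\inv x, g_2 x]$, whence $g_1 g_2 x \in C_1$ and $g_2\inv g_1\inv x \in C_2$. So $g_1g_2$ is wide, a contradiction.

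Charney and Lytchak \cite{CL} proved that a two-dimensional piecewise Euclidean \cat complex is a Euclidean building if each edge lies in at least two triangles and all vertex links are connected of diameter $\pi$. We may thus assume that there is a wide pair $(v,w)$ at a vertex $x$, and apply Proposition~\ref{main}.

The group $W$ is finite. It does not contain $-1$, for otherwise $(v,w)$ would itself have types $-[v], -[w]$. If $W$ contained no reflection, then $\Sigma_x$ would be a circle, and rotating it by $\pi$ would carry $(v,w)$ to a wide pair of the opposite types. Hence $W$ is dihedral of order $2m$, with $m \geq 1$ odd. The unit vectors on its mirrors fall into two types, exchanged by $-1$, each forming a regular $m$-gon. The directions of these two types include all branch points of the links. They make each link a bipartite graph with edges of length $\pi/m$.

If all vertices of the graph $\Sigma_x$ were at mutual distance at most $\pi$, then by parity any two of its edges would lie on a closed path of length at most $2\pi$, and there would be no wide pair. So two of its vertices are at distance $\pi + \pi/m$. They have the same type, since $m+1$ is even. Call the directions of that type lines, and their opposites points. Proposition~\ref{main}, applied to this wide pair, shows that no link contains two antipodal points. If $m=1$, each link has a single point, and Lemma~\ref{lem:fix} gives a fixed point at infinity. Thus $m \geq 3$ and $X$ is of odd type.

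\smallskip
We now check that the three cases exclude one another. In a building every segment lies in a flat plane and every link has diameter $\pi$, so (ii) excludes (i) and (iii). Assume (iii). Let $r(u) \in [0, \pi/m]$ be the angle from $u \in E_\tau$ to the nearest point; then $r(-u) = \pi/m - r(u)$. Two points in a link are at distance at most $\pi - \pi/m$, so antipodal directions $u, u'$ satisfy $r(u) + r(u') \geq \pi/m$. In other words, the value of $r$ on the velocity of a geodesic is non-decreasing.

Let $\rho$ be a straight ray starting in a point direction, and let $y \in X$. The angle between $[y, \rho(t)]$ and $\rho$ at $\rho(t)$ tends to $0$ as $t \to \infty$. Hence $r$ tends to $0$ on the final velocity of $[y, \rho(t)]$, and therefore also on its initial velocity. So the direction from $y$ to $\rho(\infty)$ is a point. The $G$-invariant set $M \subseteq \partial X$ of the endpoints of such rays thus has at least two elements, and
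$$
\angle_y(\xi, \eta) \leq \pi - \pi/m \qquad (y \in X,\ \xi, \eta \in M).
$$
Suppose that $g \in G$ has a contracting axis $c$. A geodesic between two points with distant projections to $c$ passes uniformly close to these projections \cite[\S 3]{BF}. Consequently $g^n \xi \to c(+\infty)$ for all $\xi \neq c(-\infty)$, and $g^{-n}\eta \to c(-\infty)$ for all $\eta \neq c(+\infty)$. Taking $\xi, \eta \in M$, we get $\angle_{c(0)}(g^n\xi, g^{-n}\eta) \to \pi$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AH}]
The preceding proof gives a wide element $g$. Keep the notation of Lemma~\ref{lem:wide}, and let $\varepsilon>0$. There is $k$ such that, for all $n > 2k$ and all $f \in G$ moving $x_0$ and $x_n$ by at most $\varepsilon$, the segment $f\inv[x_0, x_n]$ contains $x_k$ and $x_{n-k}$. Thus $fx_k$ and $fx_{n-k}$ are among the finitely many vertices on $[x_0,x_n]$. For large $n$ this leaves finitely many possibilities for $f$, so $g$ is a WPD element. A group with a contracting WPD element is virtually cyclic or acylindrically hyperbolic, by \cite[Theorem~H]{BBF} and \cite[Theorem~1.2]{Os}.
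\end{proof}

\medskip

Two things are left: Proposition~\ref{main} and the example. For the proposition, we attach to the wide pair an invariant convex function $F$ of two points, whose slope can only increase along geodesics. In a first step, recurrence shows that $F$ is translation invariant on each triangle. Here we borrow the Liouville measure from \cite{BB}. Without discreteness, however, some ways of crossing an edge need not be recurrent. The second step deals with them by means of the Steiner point of a convex body: any defect across an edge produces a fixed point at infinity. The last step evaluates $F$ on the wide pair.

Retain the hypotheses of Proposition~\ref{main}, with $v, w \in \Sigma_x$. Call a sequence $(g_n)$ in $G$ \textbf{admissible} if $d(x, g_n y) \to \infty$ and the direction from $x$ to $g_n y$ tends to $v$. This does not depend on $y \in X$, and such sequences exist by cocompactness. Set
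$$
F(y,y') = \sup_{(g_n)} \ \limsup_{n \to \infty} \big( d(x, g_n y') - d(x, g_n y) \big),
$$
the supremum being over all admissible sequences. The function $F$ is $G$-invariant, satisfies the triangle inequality, and $|F| \leq d$. In particular it is $1$-Lipschitz in each variable. By convexity of distance functions, $F$ is convex in $y'$, and along any geodesic $c$ the \textbf{slope} $F(c(s), c(t))/(t-s)$, for $s<t$, is non-decreasing in both $s$ and $t$.

\begin{lem}\label{lem:norm}
For each triangle $\tau$ there is a sublinear function $h_\tau$ on $E_\tau$ such that $F(y,y') = h_\tau(y'-y)$ for all $y, y' \in \tau$. If $u, u'$ are antipodal directions tangent to $\tau, \tau'$, then
\begin{equation}\label{eq:mono}
h_\tau(-u) \leq h_{\tau'}(u').
\end{equation}

Let $\tau \neq \tau'$ share an edge $e$. If they lie in distinct $G_e$-orbits, or if $G_e$ is transitive on the triangles containing $e$, then unfolding carries $h_\tau$ to $h_{\tau'}$.
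\end{lem}

\begin{proof}
For $y$ interior to a triangle, let $h_y(u) = \inf_{t>0} F(y, y+tu)/t$, with $t$ small. This is sublinear in $u$. It is non-decreasing along geodesics, and the slope of a segment lies between the values of $h$ at its two ends.

Let $\Omega$ be the unit tangent bundle of the disjoint union of one triangle from each $G$-orbit. For one edge $e$ in each $G$-orbit, order cyclically the finitely many $G_e$-orbits of triangles containing $e$. Define a flow on $\Omega$ by moving in straight lines and, on reaching an edge from one orbit of triangles, crossing into the next orbit. As for a polygonal billiard, the flow is defined almost everywhere and preserves the finite Liouville measure. Its trajectories lift to geodesics of $X$; when there is only one orbit at $e$, this uses that $e$ lies in two triangles. The bounded Borel function $h$ is non-decreasing along the flow, hence constant on almost every trajectory. Since $F$ is continuous, the slope is constant along every chord of every triangle. For interior points $y, y'$ of a triangle we thus have
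$$
F(y,y') = h_y(y'-y) = h_{y'}(y'-y).
$$

We show that $h_y$ is independent of $y$; compare \cite{Oh}. Fix a triangle and an interior point $z$. Fix also a small $t>0$, and let $y = z - \delta$ be close to $z$. The triangle inequality gives
$$
2t\, h_y(u) \leq F(y-tu, z) + F(z, y+tu) = h_z(tu+\delta) + h_z(tu-\delta).
$$
If $h_z$ is differentiable at $u$, then $h_y(u) \leq h_z(u) + o(|\delta|)$. By Fubini's theorem, for almost every $u$ this holds at almost every $z$. The function $y \mapsto h_y(u) = F(y,y+tu)/t$ is locally Lipschitz, and we have just seen that its derivative vanishes almost everywhere. It is therefore constant, and by continuity this holds for all $u$. This defines $h_\tau$, and \eqref{eq:mono} expresses the monotonicity of slopes.

For the last assertion, choose the cyclic order at $e$ so that the orbit of $\tau'$ follows that of $\tau$. As $h$ is constant on almost every trajectory, $h_\tau$ and $h_{\tau'}$ agree, after unfolding, on the vectors pointing from $\tau$ to $\tau'$. The reverse order takes care of the other vectors.
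\end{proof}

\begin{lem}\label{lem:steiner}
Every unfolding $E_\tau \to E_{\tau'}$ carries $h_\tau$ to $h_{\tau'}$.
\end{lem}

\begin{proof}
Say that $\tau, \tau'$ are \emph{matched} when this is the case. Consider the vectors
$$
z_\tau = \int_{|u|=1} h_\tau(u)\, u \, du \ \in E_\tau.
$$
Up to a constant factor, $z_\tau$ is the Steiner point of the convex set with support function $h_\tau$.

Place all triangles containing an edge $e$ in the same half-plane bounded by $e$. Let $n$ be the inner unit normal, let $s$ be the reflection in $e$, and put $\phi_\tau = \langle z_\tau, n \rangle$. Two distinct triangles are matched precisely when $h_{\tau'} = h_\tau \circ s$. For $\tau \neq \tau'$ we have
$$
\phi_\tau + \phi_{\tau'} = \int_{\langle u, n \rangle >0} \big( h_\tau(u) - h_{\tau'}(su) + h_{\tau'}(u) - h_\tau(su) \big) \langle u, n \rangle \, du.
$$
By \eqref{eq:mono}, this is non-negative, and vanishes if and only if $\tau, \tau'$ are matched. By Lemma~\ref{lem:norm}, each triangle at $e$ is matched with another one, and two unmatched triangles lie in the same $G_e$-orbit. Hence $z_{\tau'} \in \{z_\tau, s z_\tau\}$ in all cases. There are two possibilities at $e$:
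\begin{enumerate}[(a)]
\item all $\phi_\tau$ vanish, and all triangles are matched with one another;
\item no $\phi_\tau$ vanishes, exactly one is negative, and the corresponding triangle is matched with all the others.
\end{enumerate}
Moreover $\lambda = |z_\tau|$ is independent of $\tau$. It suffices to prove that $\lambda = 0$.

Assume $\lambda>0$, and set $\zeta_\tau = -z_\tau/\lambda$. On each link $\Sigma_y$, the formula $\theta(u) = \angle(u, \zeta_\tau)$ defines a continuous function with slopes $\pm 1$. At a direction with $0 < \theta < \pi$, exactly one outgoing arc is descending, by (b). Therefore each $u$ is joined to a zero of $\theta$ by a path of length $\theta(u)$. Furthermore, a path without backtracking which starts at a zero ascends for time $\pi$, passing only between matched triangles. In particular, distinct zeros are at distance at least $2\pi$.

Suppose that $a_1 \neq a_2$ are zeros in the same link. Choose paths $u_i \colon [-\pi/2, \pi/2] \to \Sigma_y$ of unit speed, without backtracking, such that $u_i(0) = a_i$. The consecutive triangles along $u_i$ are matched; at $a_i$ itself this is (a). Unfolding them, we obtain a single function $h_i$ on a plane, whose associated vector is $-\lambda a_i$. The directions $u_1(t)$ and $u_2(t)$ are antipodal, so \eqref{eq:mono} gives $h_1(-u_1(t)) \leq h_2(u_2(t))$ and $h_2(-u_2(t)) \leq h_1(u_1(t))$. It follows that
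$$
-2\lambda = \sum_{i=1}^2 \int_{-\pi/2}^{\pi/2} \big( h_i(u_i(t)) - h_i(-u_i(t)) \big) \cos t \, dt \ \geq\ 0,
$$
a contradiction. Thus $\theta$ has a unique zero in each link, and is the distance to that zero. Lemma~\ref{lem:fix} now yields a fixed point at infinity, contrary to our hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
By Lemma~\ref{lem:steiner}, the value $h_\tau(u)$ on a unit vector depends only on its type; we write it $h([u])$. We claim that
$$
h([v]) = 1 \qquad \text{and} \qquad h(-[w]) < 1.
$$

Take a straight ray from $x$ in the direction $v$. For some $\delta>0$, it contains arbitrarily remote segments of length $\delta$, each lying in a triangle. After extraction, these are of the form $g_n[y_n, y'_n]$, oriented away from $x$, where $[y_n, y'_n]$ converges to a segment $[y,y']$ within a fixed triangle. The sequence $(g_n)$ is admissible, so $F(y,y') = \delta$. All segments $[y_n, y'_n]$ have direction of type $[v]$, and continuity gives $h([v]) = 1$.

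Next let $y$ be at a small distance $t$ from $x$ in the direction $w$. If $h(-[w]) = 1$, then $F(y,x) = t$. We can then find $g \in G$ such that the direction from $x$ to $gx$ is arbitrarily close to $v$, while $d(x,gx) - d(x,gy)$ is arbitrarily close to $t$ and $d(x,gx)$ is large. By comparison, the angle $\angle_{gx}(x, gy) = \angle_x(g\inv x, y)$ is arbitrarily small. Hence $g$ is wide, which was excluded. This proves the claim.

The continuous $W$-invariant function $h_{\tau_0}$ is thus non-constant on the unit circle, so $W$ is finite. Finally, if $u, u'$ were antipodal of types $-[v], -[w]$, then \eqref{eq:mono} would read $h([v]) \leq h(-[w])$.
\end{proof}

\begin{proof}[Construction of the example]
We imitate the Bruhat--Tits building of $\GL_3$, replacing the residue field by a ring which is Euclidean on one side only. Let $K = \QQ(\alpha)$ with $\alpha$ transcendental, and let $\sigma$ be the endomorphism of $K$ with $\sigma(\alpha) = \alpha^2$. Let $R = K[t;\sigma]$ be the ring of skew polynomials $\sum a_i t^i$, with $ta = \sigma(a)t$. It is a domain, and has a division algorithm of the form $f = qg + r$. So every column in $R^k$ can be brought to the form $(d, 0, \dots, 0)^T$ by an element of $\GL_k(R)$. On the other hand $tR \cap \alpha t R = 0$, because the coefficients of these polynomials lie in $\sigma(K)$ and $\alpha\sigma(K)$ respectively.

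In the right module $R^3$, call \emph{points} the $\GL_3(R)$-translates of $e_1R$, and \emph{lines} those of $e_1R + e_2R$. The lines are the kernels of the rows of invertible matrices. Reducing columns shows that $\GL_3(R)$ is transitive on incident point-line pairs. It also brings any two distinct points to the form $e_1R$ and $(a,d,0)^T R$ with $d \neq 0$. A row vanishing on both has the form $(0,0,b)$, so two distinct points lie on exactly one line. But the kernels of the rows $(1,0,0)$ and $(1,t,\alpha t)$ have trivial intersection. The incidence graph $\mathcal L$ is therefore connected, of infinite valency and of girth at least $6$. Any two distinct points are at distance $2$ in it, and some two lines are at distance $4$.

Let $s$ be a central indeterminate. Put $A = R[s, s\inv]$ and $L_0 = R[s]^3 \subset A^3$. Define $\rho \in \GL_3(A)$ by $e_1 \mapsto e_2 \mapsto e_3 \mapsto s\inv e_1$, and set $L_i = \rho^i L_0$. Then
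$$
L_0 \subset L_1 \subset L_2 \subset L_3 = s\inv L_0,
$$
and the images of $L_1$ and $L_2$ in $s\inv L_0/L_0 \cong R^3$ are $e_1R$ and $e_1R + e_2R$. Write $[L]$ for the class of $L$ modulo powers of $s$. Let $Y$ be the simplicial complex whose triangles are the $\GL_3(A)$-translates of $\{[L_0], [L_1], [L_2]\}$. Since $\rho$ permutes these three vertices cyclically, the stabiliser $s^\ZZ \GL_3(R[s])$ of $[L_0]$ is transitive on the triangles containing $[L_0]$. It acts on $s\inv L_0/L_0$ through its reduction onto $\GL_3(R)$. Each neighbour of $[L_0]$ has a unique representative strictly between $L_0$ and $s\inv L_0$. Hence all vertex links of $Y$ are isomorphic to $\mathcal L$. Orient the edges as the translates of $([L_0], [L_1])$. Then the outgoing edges at a vertex are its points, the incoming ones are its lines, and each triangle is cyclically oriented.

Let $X$ be the universal cover of the component of $[L_0]$, with equilateral triangles. It is \cat by the link condition, and geodesically complete as it has no free face \cite[II.5]{BH}. Let $G$ consist of the lifts of the elements of $\GL_3(A)$ preserving that component. This group is countable and transitive on triangles. A vertex stabiliser acts on its link as $\GL_3(R)$ and fixes no direction, so $G$ fixes no point at infinity. The three oriented sides of a triangle $\tau$ define a regular $3$-gon in $E_\tau$, preserved by $G$ and by unfoldings. Two distinct points in a link are at distance $2\pi/3$: we have seen this at the vertices, and it is immediate elsewhere. Two disjoint lines are at distance $4\pi/3$. Thus $X$ is of odd type.
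\end{proof}

\begin{bibdiv}
\begin{biblist}
\bib{Ball}{book}{
   author={Ballmann, Werner},
   title={Lectures on spaces of nonpositive curvature},
   series={DMV Seminar},
   volume={25},
   publisher={Birkh\"auser},
   place={Basel},
   date={1995},
}
\bib{BB}{article}{
   author={Ballmann, Werner},
   author={Brin, Michael},
   title={Orbihedra of nonpositive curvature},
   journal={Publ. Math. Inst. Hautes \'Etudes Sci.},
   volume={82},
   date={1995},
   pages={169--209},
}
\bib{BBu}{article}{
   author={Ballmann, Werner},
   author={Buyalo, Sergei},
   title={Periodic rank one geodesics in Hadamard spaces},
   journal={Contemp. Math.},
   volume={469},
   date={2008},
   pages={19--27},
}
\bib{BBF}{article}{
   author={Bestvina, Mladen},
   author={Bromberg, Ken},
   author={Fujiwara, Koji},
   title={Constructing group actions on quasi-trees and applications to mapping class groups},
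   journal={Publ. Math. Inst. Hautes \'Etudes Sci.},
   volume={122},
   date={2015},
   pages={1--64},
}
\bib{BF}{article}{
   author={Bestvina, Mladen},
   author={Fujiwara, Koji},
   title={A characterization of higher rank symmetric spaces via bounded cohomology},
   journal={Geom. Funct. Anal.},
   volume={19},
   date={2009},
   pages={11--40},
}
\bib{BH}{book}{
   author={Bridson, Martin R.},
   author={Haefliger, Andr{\'e}},
   title={Metric spaces of non-positive curvature},
   series={Grundlehren der Mathematischen Wissenschaften},
   volume={319},
   publisher={Springer-Verlag},
   place={Berlin},
   date={1999},
}
\bib{CS}{article}{
   author={Caprace, Pierre-Emmanuel},
   author={Sageev, Michah},
   title={Rank rigidity for {CAT}(0) cube complexes},
   journal={Geom. Funct. Anal.},
   volume={21},
   date={2011},
   pages={851--891},
}
\bib{CZ}{article}{
   author={Caprace, Pierre-Emmanuel},
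   author={Zadnik, Ga\v{s}per},
   title={Regular elements in {CAT}(0) groups},
   date={2011},
   note={arXiv:1112.4637},
}
\bib{CL}{article}{
   author={Charney, Ruth},
   author={Lytchak, Alexander},
   title={Metric characterizations of spherical and Euclidean buildings},
   journal={Geom. Topol.},
   volume={5},
   date={2001},
   pages={521--550},
}
\bib{KT}{article}{
   author={Keel, Sean},
   author={Tevelev, Jenia},
   title={Geometry of Chow quotients of Grassmannians},
   journal={Duke Math. J.},
   volume={134},
   date={2006},
   pages={259--311},
}
\bib{Mar}{article}{
   author={Martelli, Bruno},
   title={A 4-dimensional pseudo-Anosov homeomorphism},
   date={2025},
   note={Preprint},
}
\bib{Oh}{article}{
   author={Ohta, Shin-ichi},
   title={Totally geodesic maps into metric spaces},
   journal={Math. Z.},
   volume={244},
   date={2003},
   pages={47--65},
}
\bib{Os}{article}{
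   author={Osin, Denis},
   title={Acylindrically hyperbolic groups},
   journal={Trans. Amer. Math. Soc.},
   volume={368},
   date={2016},
   pages={851--888},
}
\bib{Ri}{article}{
   author={Ricks, Russell},
   title={A rank rigidity result for {CAT}(0) spaces with one-dimensional Tits boundaries},
   date={2018},
   note={arXiv:1806.00147},
}
\bib{St}{article}{
   author={Stadler, Stephan},
   title={Rank rigidity for {CAT}(0) spaces without 3-flats},
   date={2022},
   note={arXiv:2212.07100},
}
\end{biblist}
\end{bibdiv}
\end{document}
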